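\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\nr}[1]{\Vert #1\Vert}
\newcommand{\innp}[2]{\langle #1,#2\rangle}
\newcommand{\set}[1]{\left\{#1\right\}}
\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}
\renewcommand{\Im}{\operatorname{\mathsf{Im}}}
\newcommand{\Dom}{\mathsf{Dom}}\newcommand{\dist}{\mathsf{dist}}
\newcommand{\tr}{\operatorname{\mathsf{tr}}}\newcommand{\spec}{\mathsf{spec}}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
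\newcommand{\Pc}{\mathcal P}\newcommand{\Ec}{\mathcal E}\newcommand{\Oc}{\mathcal O}
\newcommand{\Lc}{\mathcal L}\newcommand{\Fc}{\mathcal F}\newcommand{\HH}{\mathscr H}
\newcommand{\e}{\varepsilon}
\newcommand{\stepp}{\noindent{\bf $\bullet$}\quad}

\begin{document}

\title[Localized damping and coupling in a wave guide]{Energy decay for Schr\"odinger systems in a wave guide with localized damping and coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove exponential decay for systems of Schr\"odinger equations in a wave guide of any dimension, when the damping and the coupling act only on an arbitrarily small periodic, or almost periodic, open part of the boundary. The coupling is assumed to have a sign, and to be either constant or small outside the damping region. Counterexamples show that neither assumption can be dropped. For $N$ equations, decay is then equivalent to the Kalman condition. The proof rests on a uniqueness theorem for multiple Fourier series, obtained by conjugating roots of unity.
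\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq2$ and $\ell>0$, and set $n=d-1$. In the wave guide $\Omega=\R^n\times]0,\ell[$, with coordinates $(x,y)$, we study the system
\begin{equation}\label{system}
\begin{cases}
i\partial_tu+\Delta u=0,\\
i\partial_tv+\Delta v=0,
\end{cases}
\qquad (u,v)|_{t=0}=(u_0,v_0)\in L^2(\Omega)^2.
\end{equation}
The two equations interact only through the boundary:
\begin{equation}\label{bc}
\begin{cases}
\partial_\nu u=ia(x)u+ib(x)v,\quad \partial_\nu v=-ib(x)u, & \text{for } y=0,\\
\partial_\nu u=\partial_\nu v=0, & \text{for } y=\ell.
\end{cases}
\end{equation}
The damping $a\geq0$ and the coupling $b$ belong to $L^\infty(\R^n;\R)$. The energy $E(t)=\nr{u(t)}_{L^2(\Omega)}^2+\nr{v(t)}_{L^2(\Omega)}^2$ of a regular solution satisfies
\[
E'(t)=-2\int_{\R^n}a(x)\abs{u(t;x,0)}^2\,dx,
\]
and the question is for which $a$ and $b$ it decays uniformly.

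Ayechi, Boukhris and Royer \cite{ABR} proved exponential decay when $a>0$ and $b\neq0$ are constants. They separate the variables and construct a Riesz basis of generalized eigenfunctions on the cross section. A single equation had been considered by Royer \cite{Royer}, who allows a variable damping bounded below by a positive constant. In both papers the coefficients act on a whole side of the guide, so that only the rays parallel to the boundary avoid them.

For observation in the interior, much smaller regions are known to suffice. Any open set observes the Schr\"odinger equation on a torus \cite{Jaffard,AM}, and any periodic open set observes it in the Euclidean space \cite{Wunsch,Taufer}. See \cite{GK} for recent non-periodic examples. Observation from a small part of a flat boundary is more delicate, because the trace mixes all the transverse modes. For a rectangle with Neumann conditions it was obtained in \cite{RTTT,TT} by counting lattice points near ellipses. There the side is one-dimensional, and we do not know of an analogous result for faces of higher dimension.

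For systems controlled or damped through one component, we refer to \cite{AL,AKL}, where the coupling is localized but satisfies the geometric control condition, and to \cite{RZ} for polynomial decay under a Kalman condition.\\

In this paper neither $a$ nor $b$ has to be bounded below. Recall that a function on $\R^n$ is almost periodic (in the sense of Bohr) if it is a uniform limit of finite sums $\sum c_je^{i\xi_j\cdot x}$. We say that a non-negative function $\rho\in L^\infty(\R^n)$ is \emph{admissible} if there is an almost periodic function $\rho_0\geq0$, not identically zero, such that $\rho\geq\rho_0$ almost everywhere outside some compact set. An example is the indicator function of a union of balls of arbitrarily small radius, centered on an arbitrarily sparse lattice, with finitely many balls removed. The size of the coupling outside the damping region is measured by
\[
\beta(a,b)=\inf_{s>0}\nr{b\,\mathbf 1_{\{a\leq s\}}}_{\infty}.
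\]

\begin{theorem}\label{th-decay}
Let $a$ be admissible. There exists $\kappa>0$ with the following property. Let $b$ be an admissible function such that
\begin{equation}\label{hyp}
b\text{ is constant}\qquad\text{or}\qquad\beta(a,b)\nr{b}_\infty<\kappa.
\end{equation}
Then there exist $\gamma>0$ and $C>0$ such that every solution of \eqref{system}-\eqref{bc} satisfies $E(t)\leq Ce^{-\gamma t}E(0)$ for all $t\geq0$.
\end{theorem}

Replacing $v$ by $-v$ changes the sign of $b$, so this contains \cite[Theorem 1.1]{ABR}. We have $\beta(a,b)=0$ if $\inf a>0$, and more generally if $b\leq Ca$; there is then no restriction on the size of $b$. If $\nr b_\infty^2<\kappa$ there is no restriction on the supports, which may be disjoint. In particular, let $a,b\geq0$ be almost periodic, and assume that one of them is constant or that $b\leq Ca$. Then \emph{the energy decays exponentially if and only if neither $a$ nor $b$ is identically zero}.

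One would expect this equivalence to hold for all non-negative periodic coefficients, at least when their supports overlap. This is false. The sign condition on $b$ cannot be removed either.

\begin{theorem}\label{th-counter}
\begin{enumerate}[\rm(i)]
\item Let $b_0>0$ and $\e>0$. There exist continuous periodic functions $a$ and $b$, with $a\geq0$, $a\not\equiv0$ and $\nr{b-b_0}_\infty\leq\e$, for which $\sup_{E(0)=1}E(t)=1$ for all $t\geq0$.
\item The same conclusion holds for $a=1$ and $b(x)=\cos(x_1)$.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{th-decay} for any number $N\geq1$ of equations. Let $A$ and $B$ be Hermitian $N\times N$ matrices with $A\geq0$, and set
\[
M(x)=ia(x)A+b(x)B.
\]
We denote by $\Pc$ the operator $-\Delta$ on $\HH=L^2(\Omega;\C^N)$ with the conditions $\partial_\nu U=MU$ for $y=0$ and $\partial_\nu U=0$ for $y=\ell$ (see Section \ref{sec-general}). The solution of \eqref{system}-\eqref{bc} is $e^{-it\Pc}(u_0,v_0)$, with
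\[
A=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad B=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\]
This pair satisfies the Kalman condition, which we use in the form
\begin{equation}\label{kalman}
\text{no eigenvector of $B$ belongs to $\ker(A)$.}
\end{equation}

\begin{theorem}\label{th-N}
Let $A,B$ be as above and let $a$ be admissible. There exists $\kappa>0$ such that, for every admissible $b$ satisfying \eqref{hyp}, the norm of $e^{-it\Pc}$ in $\Lc(\HH)$ decays exponentially as $t\to+\infty$ if and only if \eqref{kalman} holds.
\end{theorem}

With $N=1$, $A=1$, $B=0$ and $b=1$, we see that any admissible damping stabilizes a single equation. As far as we know, this case is already new.

The variables no longer separate. What remains is that the trace of a quasimode of energy $\tau$ has its frequencies $\xi$ in the region where $\tau-\abs\xi^2$ is close to a transverse eigenvalue. Let $\alpha=\pi/\ell$. For $\Ec\subset\R$, $\tau\in\R$ and $\e>0$ we set
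\[
S_{\tau,\e}(\Ec)=\set{\xi\in\R^n:\dist(\tau-\abs\xi^2,\Ec)\leq\e}.
\]
Theorem \ref{th-N} will be deduced from an uncertainty principle for these unions of spherical shells. The point is its uniformity in $\tau$, although the number of shells goes to infinity.

\begin{theorem}\label{th-UP}
Let $\Ec\subset\R$ be the union of a finite set and of finitely many sequences $(\lambda_k)_{k\geq k_0}$, for each of which $\lambda_k-\alpha^2k^2$ has a finite limit. Let $\rho$ be admissible. There exist $\e>0$ and $C>0$ such that
\[
\nr w_{L^2(\R^n)}\leq C\nr{\sqrt\rho\,w}_{L^2(\R^n)}
\]
for all $\tau\in\R$ and all $w\in L^2(\R^n)$ whose Fourier transform vanishes outside $S_{\tau,\e}(\Ec)$.
\end{theorem}

When the coefficients are bounded below, Theorem \ref{th-UP} is not needed, and the rest of the argument applies to any cross section.

\begin{theorem}\label{th-section}
Let $Y$ be a smooth bounded domain of dimension at least $2$. Replace $\Omega$ by $\R^n\times Y$ and impose $\partial_\nu U=(iaA+bB)U$ on the whole boundary, where $a,b\in L^\infty(\partial\Omega)$ are bounded below by a positive constant. Then the norm of $e^{-it\Pc}$ decays exponentially if and only if \eqref{kalman} holds.
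\end{theorem}

We do not characterize all the coefficients which give exponential decay. In particular, we do not know whether the almost periodic lower bound can be replaced by a lower bound on an arbitrary relatively dense family of balls of fixed radius, even for $d=2$. For $d\geq3$, by \eqref{eq:limit} below, this would imply observability of the free Schr\"odinger equation on $\R^n$ from such a family, which is an open problem \cite[Question 1]{GK}.

\subsection*{Organization of the paper}
Section \ref{sec-general} defines $\Pc$ and reduces the decay to a resolvent estimate. Section \ref{sec-transverse} contains the estimates on the cross section. The uniqueness theorem for Fourier series is proved in Section \ref{sec-unique} and used in Section \ref{sec-UP} to obtain Theorem \ref{th-UP}. Theorems \ref{th-N} and \ref{th-section}, and hence Theorem \ref{th-decay}, are proved in Section \ref{sec-resolvent}. The examples of Theorem \ref{th-counter} are constructed in Section \ref{sec-more}.

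\section{General properties of the operator}\label{sec-general}

Norms and inner products of functions are those of $L^2$ unless otherwise stated, and the Fourier transform on $\R^n$ is unitary. We write $U^\flat$ for the trace on $\{y=0\}$ of $U\in H^1(\Omega;\C^N)$.

For every $\e>0$ we have $\nr{U^\flat}^2\leq\e\nr{\nabla U}^2+C_\e\nr U^2$. Hence the form $\innp{\nabla U}{\nabla\Phi}-\innp{MU^\flat}{\Phi^\flat}$ is closed and sectorial on $H^1(\Omega;\C^N)$. We define $\Pc$ as the corresponding maximal sectorial operator \cite[Theorem VI.2.1]{Kato}.

Given $\tau\in\R$, $F\in\HH$ and $G\in L^2(\R^n;\C^N)$, we consider for $U\in H^1(\Omega;\C^N)$ the problem
\begin{equation}\label{weak}
\forall\Phi\in H^1(\Omega;\C^N),\quad\innp{\nabla U}{\nabla\Phi}-\tau\innp U\Phi=\innp F\Phi+\innp G{\Phi^\flat}.
\end{equation}
We have $U\in\Dom(\Pc)$ and $(\Pc-\tau)U=F$ exactly when \eqref{weak} holds with $G=MU^\flat$. In this case, let $H$ be a constant Hermitian matrix. The imaginary part of \eqref{weak} with $\Phi=HU$ reads
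\begin{equation}\label{eq:H}
\Im\innp{HMU^\flat}{U^\flat}=-\Im\innp F{HU}.
\end{equation}
When $H$ is the identity, this is
\begin{equation}\label{eq:diss}
\innp{aAU^\flat}{U^\flat}=-\Im\innp{(\Pc-\tau)U}U.
\end{equation}

\begin{proposition}\label{prop:GP}
The operator $-i\Pc$ generates a semigroup of contractions. Its norm decays exponentially if and only if there exists $C>0$ such that
\begin{equation}\label{eq:res}
\forall\tau\in\R,\ \forall U\in\Dom(\Pc),\quad\nr U\leq C\nr{(\Pc-\tau)U}.
\end{equation}
Otherwise its norm is equal to $1$ at all times.
\end{proposition}

\begin{proof}
By \eqref{eq:diss}, $\Pc$ is dissipative. Since it is maximal sectorial, its resolvent set meets the upper half-plane, so it is maximal dissipative and the Lumer-Phillips Theorem applies. By the Gearhart-Pr\"uss Theorem \cite[Theorem V.1.11]{EN}, exponential decay holds if and only if $(\Pc-\tau-i\eta)^{-1}$ is bounded uniformly in $\tau\in\R$ and $\eta>0$. Such a bound gives \eqref{eq:res} when $\eta\to0$. Conversely, under \eqref{eq:res} the resolvent is bounded by $2C$ for $\eta\leq1/(2C)$, and it is always bounded by $1/\eta$. The last claim follows from the semigroup property.
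\end{proof}

\section{Transverse estimates}\label{sec-transverse}

We only need selfadjoint problems on the cross section. For $\mu,\sigma\in\R$ we set
\[
c_\sigma(y)=\cos\big(\sqrt\sigma(\ell-y)\big),\qquad D_\mu(\sigma)=\sqrt\sigma\sin(\ell\sqrt\sigma)+\mu\cos(\ell\sqrt\sigma).
\]
Both extend to entire functions of $\sigma$. Let $\Ec_\mu$ be the set of real zeros of $D_\mu$. These are the eigenvalues of $-\partial_y^2$ with the conditions $-\phi'(0)=\mu\phi(0)$ and $\phi'(\ell)=0$. In particular $\Ec_0=\set{\alpha^2k^2:k\in\N}$, where $\N$ contains $0$.

\begin{lemma}\label{lem:E}
Let $\mu\in\R$.
\begin{enumerate}[\rm(i)]
\item $\Ec_\mu$ is the union of a finite set and of a sequence $(\lambda_k)_{k\geq k_0}$ such that $\lambda_k-\alpha^2k^2\to-2\mu/\ell$.
\item If $\mu'\neq\mu$ then $\dist(\Ec_\mu,\Ec_{\mu'})>0$.
\item For $\e>0$ there exists $c>0$ such that $\abs{D_\mu(\sigma)}\geq c\nr{c_\sigma}_{L^\infty(0,\ell)}$ whenever $\dist(\sigma,\Ec_\mu)\geq\e$.
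\end{enumerate}
\end{lemma}

\begin{proof}
The function $h(\sigma)=D_\mu(\sigma)/\nr{c_\sigma}_{L^\infty(0,\ell)}$ is continuous and has isolated zeros. It goes to $-\infty$ at $-\infty$, since $h(-s^2)=\mu-s\tanh(\ell s)$. For $\sigma\geq0$ it is equal to $D_\mu$. As $k\to+\infty$ we have
\[
(-1)^kD_\mu(\alpha^2k^2+s)\longrightarrow\frac{\ell s}2+\mu,
\]
locally uniformly in $s\in\C$. By Hurwitz's Theorem, for large $k$ there is exactly one zero $\lambda_k$ within distance $1$ of $\alpha^2k^2-2\mu/\ell$. It is real by symmetry, and $\lambda_k-\alpha^2k^2\to-2\mu/\ell$.

Suppose that $\sigma_j\to+\infty$ and $h(\sigma_j)\to0$. Then $\sin(\ell\sqrt{\sigma_j})=\Oc(\sigma_j^{-1/2})$, so $\sigma_j=\alpha^2k_j^2+\Oc(1)$ for some integers $k_j$. The limit above then gives $\sigma_j-\lambda_{k_j}\to0$. This proves (i) and (iii). Finally, $\cos(\ell\sqrt\sigma)$ and $\sqrt\sigma\sin(\ell\sqrt\sigma)$ have no common zero. Thus $\Ec_\mu$ and $\Ec_{\mu'}$ are disjoint, and (ii) follows from (i).
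\end{proof}

We denote by $\Pi^\mu_{\tau,\e}$ the Fourier multiplier on $\R^n$ whose symbol is the indicator function of $S_{\tau,\e}(\Ec_\mu)$.

\begin{proposition}\label{prop:transverse}
Let $\mu\in\R$ and $\e>0$. There exists $C>0$ such that, for all $\tau\in\R$ and all solutions of \eqref{weak},
\begin{align}
\nr U&\leq C\big(\nr F+\nr G+\nr{U^\flat}\big),\label{eq:cauchy}\\
\nr{(1-\Pi^\mu_{\tau,\e})U^\flat}&\leq C\big(\nr F+\nr{G-\mu U^\flat}\big).\label{eq:nonres}
\end{align}
\end{proposition}

\begin{proof}
We can assume that $N=1$. For almost every $\xi$, the Fourier transforms in $x$, namely $\phi=\hat U(\xi,\cdot)$, $f=\hat F(\xi,\cdot)$ and $g=\hat G(\xi)$, satisfy
\[
-\phi''-\sigma\phi=f,\qquad-\phi'(0)=g,\qquad\phi'(\ell)=0,
\]
with $\sigma=\tau-\abs\xi^2$. By Plancherel's Theorem it is enough to prove the corresponding estimates on $]0,\ell[$, uniformly in $\sigma$.

For $\sigma\geq-1$ all the kernels in the formula
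\[
\phi(y)=\phi(0)\cos(\sqrt\sigma y)-g\frac{\sin(\sqrt\sigma y)}{\sqrt\sigma}-\int_0^y\frac{\sin(\sqrt\sigma(y-s))}{\sqrt\sigma}f(s)\,ds
\]
are uniformly bounded. For $\sigma\leq-1$ we have $\nr\phi^2\leq\nr{\phi'}^2-\sigma\nr\phi^2\leq\nr f\nr\phi+\abs g\abs{\phi(0)}$. This gives \eqref{eq:cauchy}.

Next, two integrations by parts against $c_\sigma$ give
\[
D_\mu(\sigma)\phi(0)=-\big(g-\mu\phi(0)\big)c_\sigma(0)-\int_0^\ell fc_\sigma\,dy,
\]
and \eqref{eq:nonres} follows from Lemma \ref{lem:E}(iii).
\end{proof}

\section{A uniqueness theorem for Fourier series}\label{sec-unique}

Let $K\geq1$ and $\T^K=\R^K/\Z^K$. For $m\in\Z^K$ we set $e_m(\theta)=e^{2i\pi m\cdot\theta}$. For $V\in L^2(\T^K)$ we set $\hat V(m)=\innp V{e_m}$ and $\spec(V)=\{m:\hat V(m)\neq0\}$. For $\delta\leq\frac12$, the cube $Q_\delta=]-\delta,\delta[^K$ is also seen as a subset of $\T^K$.

Let $\mathbb U_q$ be the group of units of $\Z/q\Z$. We say that $\Sigma\subset\Z^K$ is \emph{thin} if, for all $r\in\Z^K\setminus\{0\}$ and $\eta>0$, there exists $q\geq2$ such that
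\begin{equation}\label{eq:thin}
\forall m\in\Z^K,\quad\#\set{t\in\mathbb U_q:m+tr\in\Sigma+q\Z^K}\leq\eta\,\#\mathbb U_q.
\end{equation}
If \eqref{eq:thin} holds for $q$, then it holds for every multiple $q'$ of $q$, because the reduction $\mathbb U_{q'}\to\mathbb U_q$ is a surjective morphism. In particular, a finite union of thin sets is thin.

\begin{proposition}\label{prop:unique}
Let $V\in L^2(\T^K)$. If $\spec(V)$ is thin and $V$ vanishes on a non-empty open set, then $V=0$.
\end{proposition}

We restrict $V$ to a finite grid and estimate the rank of a matrix of roots of unity in two ways. The upper bound is the argument of the ``AB method'' of van Lint and Wilson for cyclic codes \cite{vLW}. For the lower bound, we replace the matrix by a Galois conjugate whose rows are almost orthogonal.

\begin{proof}
\stepp Assume that $V\neq0$. After convolution with an approximate identity, we can assume that $V$ is smooth, that it vanishes on $\theta_0+Q_{3\delta}$ for some $\theta_0$ and some $\delta\in]0,\frac16]$, and that $V(\theta_1)\neq0$ for some $\theta_1$. Fix $\psi\in C_0^\infty(Q_\delta)$ with $\hat\psi(0)=1$. Choose $R$ and $\eta>0$ such that
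\begin{equation}\label{eq:Reta}
\sum_{\abs r>R}|\hat\psi(r)|\leq\frac18,\qquad\eta\sum_{r\in\Z^K}|\hat\psi(r)|\leq\frac18.
\end{equation}
Then choose $q>1/\delta$ such that \eqref{eq:thin} holds for $\Sigma=\spec(V)$ and all $r$ with $0<\abs r\leq R$. Let $\zeta=e^{2i\pi/q}$.

There is a point $\theta_2\in\theta_1+q^{-1}\Z^K$ in $\theta_0+Q_\delta$. Grouping the frequencies of $V$ modulo $q$, we can write
\[
V\Big(\theta_2+\frac xq\Big)=\sum_{m\in S}v_m\zeta^{m\cdot x},\qquad x\in\Z^K,
\]
where $S\subset(\Z/q\Z)^K$ is contained in the image of $\Sigma$ and $v_m\neq0$ for all $m\in S$. The set $S$ is not empty, since $V(\theta_1)\neq0$.

\stepp Let $X=\Z^K\cap\,]-\delta q,\delta q[^K$. For $t\in\mathbb U_q$ we consider the matrix
\[
Z_t=\big(\zeta^{t^{-1}m\cdot x}\big)_{m\in S,\,x\in X}.
\]
For $x,x'\in X$ we have $V(\theta_2+(x+x')/q)=0$. This means that $Z_1^{\mathsf T}\operatorname{diag}(v_m)Z_1=0$. The diagonal matrix is invertible, so $\operatorname{rank}Z_1\leq\#S-\operatorname{rank}Z_1$. Now $Z_t$ is the image of $Z_1$ under the automorphism $\zeta\mapsto\zeta^{t^{-1}}$ of the field $\Q(\zeta)$, which preserves the vanishing of minors. Therefore
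\begin{equation}\label{eq:rank}
\forall t\in\mathbb U_q,\quad\operatorname{rank}Z_t\leq\frac{\#S}2.
\end{equation}

\stepp Let $J_t=q^{-K}Z_t\operatorname{diag}(\psi(x/q))Z_t^*$. Expanding $\psi$ in Fourier series, we get for $m,m'\in S$
\[
J_t(m,m')=\frac1{q^K}\sum_{x\in(\Z/q\Z)^K}\psi\Big(\frac xq\Big)\zeta^{t^{-1}(m-m')\cdot x}=\sum_{\substack{r\in\Z^K\\m'\equiv m+tr\ (q)}}\hat\psi(r).
\]
The term $r=0$ gives the identity matrix. Let $\Theta$ be the orthogonal projection of $\C^S$ onto $\ker(J_t)$. We have $\tr(J_t\Theta)=0$, the entries of $\Theta$ have modulus at most $1$, and $\tr\Theta\geq\#S/2$ by \eqref{eq:rank}. Hence
\[
\frac{\#S}2\leq\sum_{r\neq0}|\hat\psi(r)|\,\#\set{m\in S:m+tr\in S}.
\]
By \eqref{eq:thin} and \eqref{eq:Reta}, the average of the right-hand side over $t\in\mathbb U_q$ is at most $\#S/4$. This is a contradiction.
\end{proof}

We now check that the sets of frequencies which arise in our problem are thin. The sparseness of the squares was already used for the rectangle in \cite{RTTT,TT}.

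\begin{proposition}\label{prop:sieve}
Let $g$ be a real quadratic form on $\R^K$ such that $g(r)>0$ for all $r\in\Z^K\setminus\{0\}$. Let $(L_j)$ be a sequence of real affine functions on $\R^K$, and let $\Sigma\subset\Z^K$. Assume that for each $m\in\Sigma$ there are integers $k_j(m)$ such that
\begin{equation}\label{eq:squares}
L_j(m)-g(m)-k_j(m)^2\xrightarrow[j\to+\infty]{}0.
\end{equation}
Then $\Sigma$ is thin.
\end{proposition}

\begin{proof}
\stepp We can assume that $\Sigma\neq\emptyset$. Let $m_0,\dots,m_s\in\Sigma$ be an affine basis of the affine span of $\Sigma$. There are affine functions $l_0,\dots,l_s$ on $\R^K$, with rational coefficients, which give the barycentric coordinates on this span. For $m\in\Sigma$ we have $L_j(m)=\sum_il_i(m)L_j(m_i)$, so by \eqref{eq:squares}
\begin{equation}\label{eq:bary}
k_j(m)^2-\sum_{i=0}^sl_i(m)k_j(m_i)^2\xrightarrow[j\to+\infty]{}\sum_{i=0}^sl_i(m)g(m_i)-g(m).
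\end{equation}
The left-hand side is rational with bounded denominator. Thus, for each $m\in\Sigma$, the two sides are equal when $j$ is large enough.

\stepp Fix $r\in\Z^K\setminus\{0\}$. There is a $\Q$-linear map $\varphi:\R\to\Q$ with $\varphi(1)=1$ and $\varphi(g(r))>0$. Indeed, the second condition follows from the first if $g(r)\in\Q$, and it can be prescribed otherwise. Choose an integer $D\geq1$, independent of $j$, such that
\[
P_j(m)=D^2\Big(\sum_{i=0}^sl_i(m)\big(k_j(m_i)^2+\varphi(g(m_i))\big)-\varphi(g(m))\Big)
\]
is a polynomial in $m\in\Z^K$ with integer coefficients. Applying $\varphi$ to the equality in \eqref{eq:bary}, we see that for each $m\in\Sigma$ we have $P_j(m)=(Dk_j(m))^2$ when $j$ is large.

Let $p$ be a prime. Infinitely many $P_j$ have the same reduction $P$ modulo $p$. Then $P(m)$ is a square in $\F_p$ for all $m\in\Sigma+p\Z^K$. Moreover, for any $m\in\Z^K$, the polynomial $f(t)=P(m+tr)$ has degree at most $2$, and its coefficient of $t^2$ is $-c$, where $c=D^2\varphi(g(r))$ is a positive integer independent of $p$ and $m$.

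\stepp By Dirichlet's Theorem there are infinitely many primes $p\geq11$ with $p\equiv-1$ modulo $8c$. For such a prime, quadratic reciprocity gives $\big(\frac{-c}p\big)=-1$. If $f$ has a double root, then $f(t)$ is a square only at this root. Otherwise we have $\sum_{t\in\F_p}\big(\frac{f(t)}p\big)=-\big(\frac{-c}p\big)=1$ by \cite[Theorem 5.48]{LN}, and $f$ has at most two roots. In both cases, the number of $t\in\F_p$ such that $f(t)$ is a square is at most
\[
\frac{p+3}2\leq\frac34(p-1).
\]
If $q$ is the product of $h$ distinct such primes, the Chinese Remainder Theorem gives \eqref{eq:thin} with $\eta=(3/4)^h$.
\end{proof}

\section{Uncertainty principle on the boundary}\label{sec-UP}

In this section we prove Theorem \ref{th-UP}. We first work on $\T^K$, where we turn Proposition \ref{prop:unique} into an inequality. The following localization in frequency will provide compactness.

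Let $\phi\in C_0^\infty(Q_\delta)$ with $\hat\phi(0)=1$. For $W\in L^2(\T^K)$ and $m\in\Z^K$ we set $W^m=W*(e_m\phi)$. Then $\spec(W^m)\subset\spec(W)$ and $\widehat{W^m}(m)=\hat W(m)$. By Parseval's identity we have $\sum_m\abs{W^m}^2=\abs W^2*\abs\phi^2$. Hence, for every open set $O\subset\T^K$,
\begin{equation}\label{eq:loc}
\sum_{m\in\Z^K}\nr{W^m}_{L^2(O)}^2\leq\nr\phi^2\nr W_{L^2(O+Q_\delta)}^2.
\end{equation}

We fix an injective morphism $\omega:\Z^K\to\R^n$ and $\delta\in]0,\frac16]$. For $\xi\in\R^n$, a finite set $T\subset\R$ and $\e>0$, we set
\[
\Sigma(\xi,T,\e)=\bigcup_{\tau\in T}\set{m\in\Z^K:\xi+\omega m\in S_{\tau,\e}(\Ec_0)}.
\]

\begin{proposition}\label{prop:torus}
Let $J\geq1$. There exist $\e>0$ and $C>0$ such that $\nr W\leq C\nr W_{L^2(Q_\delta)}$ whenever $\spec(W)\subset\Sigma(\xi,T,\e)$ with $\xi\in\R^n$ and $\#T\leq J$.
\end{proposition}

\begin{proof}
\stepp Otherwise, for $j\geq1$ there exist $\xi_j$, $T_j=\{\tau_{j,1},\dots,\tau_{j,J}\}$ and $W_j$ such that
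\[
\spec(W_j)\subset\Sigma(\xi_j,T_j,1/j),\qquad\nr{W_j}=1,\qquad\nr{W_j}_{L^2(Q_\delta)}\leq1/j.
\]
We apply \eqref{eq:loc} with $\phi$ supported in $Q_{\delta/2}$, for $O=\T^K$ and for $O=Q_{\delta/2}$. This gives
\[
\sum_m\Big(\nr{W_j^m}^2+j^2\nr{W_j^m}_{L^2(Q_{\delta/2})}^2\Big)\leq2\nr\phi^2\sum_m|\hat W_j(m)|^2.
\]
The inequality between the corresponding terms must hold for some $m_j\in\spec(W_j)$. We set $V_j=e_{-m_j}W_j^{m_j}/\hat W_j(m_j)$ and $\xi_j'=\xi_j+\omega m_j$. Then $(V_j)$ is bounded in $L^2(\T^K)$, it goes to $0$ in $L^2(Q_{\delta/2})$, and
\[
\hat V_j(0)=1,\qquad\spec(V_j)\subset\Sigma(\xi_j',T_j,1/j).
\]
A subsequence converges weakly to a function $V$ which vanishes on $Q_{\delta/2}$ and satisfies $\hat V(0)=1$.

\stepp Let $m\in\spec(V)$. For large $j$ we have $m\in\spec(V_j)$, so there is an index $i\leq J$ such that
\[
\dist\big(\tau_{j,i}-|\xi_j'+\omega m|^2,\Ec_0\big)\leq1/j.
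\]
After a diagonal extraction we can assume that, for each $m$, this index does not depend on $j$ for $j$ large. This splits $\spec(V)$ into $J$ sets. Proposition \ref{prop:sieve} applies to the $i$-th set, with
\[
g(m)=\alpha^{-2}\abs{\omega m}^2,\qquad L_j(m)=\alpha^{-2}\big(\tau_{j,i}-|\xi_j'|^2-2\xi_j'\cdot\omega m\big).
\]
Thus $\spec(V)$ is thin, which contradicts Proposition \ref{prop:unique}.
\end{proof}

To pass from $\Ec_0$ to $\Ec$, we use convolution with a biorthogonal family, as in Kahane's treatment of unions of spectra \cite{Kahane}.

\begin{proposition}\label{prop:torus2}
Let $\Ec$ be as in Theorem \ref{th-UP}. There exist $\e>0$ and $C>0$ such that $\nr W\leq C\nr W_{L^2(Q_{3\delta})}$ whenever $\xi+\omega(\spec(W))\subset S_{\tau,\e}(\Ec)$ for some $\xi\in\R^n$ and $\tau\in\R$.
\end{proposition}

\begin{proof}
\stepp Let $F_1$ be the finite set of the limits of the sequences $\lambda_k-\alpha^2k^2$, and let $\e_1,C_1$ be given by Proposition \ref{prop:torus} for $J=\#F_1+1$. The set
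\[
F_2=\set{\lambda\in\Ec:\dist(\lambda,F_1+\Ec_0)>\e_1/2}
\]
is finite. Let $\e_2,C_2$ be given by Proposition \ref{prop:torus} for $J=\#F_2+1$, and let $\e=\min(\e_1/2,\e_2)$. Since $0\in\Ec_0$, the assumption on $W$ implies
\[
\spec(W)\subset\Sigma_1\cup\Sigma_2,\qquad\text{where }\Sigma_i=\Sigma(\xi,\tau-F_i,\e_i).
\]

\stepp Let $m\in\Z^K$. Adding the point $\abs{\xi+\omega m}^2$ to $\tau-F_i$, we see that $\nr V\leq C_i\nr V_{L^2(Q_\delta)}$ whenever $\spec(V)\subset\Sigma_i\cup\{m\}$. For $i=2$, the Riesz Representation Theorem then gives $\psi_m\in L^2(Q_\delta)$, of norm at most $C_2$, such that $\hat V(m)=\innp V{\psi_m}$ for all such $V$. Thus $\hat\psi_m(m)=1$ and $\hat\psi_m$ vanishes on $\Sigma_2\setminus\{m\}$. The spectrum of $W*\psi_m$ lies in $\Sigma_1\cup\{m\}$, so
\[
|\hat W(m)|\leq\nr{W*\psi_m}\leq C_1\nr{W*\psi_m}_{L^2(Q_\delta)}\leq C_1C_2\nr W_{L^2(Q_{2\delta})}.
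\]
The same holds with $W^m$ in place of $W$, which gives $|\hat W(m)|\leq C_1C_2\nr{W^m}_{L^2(Q_{2\delta})}$. We sum the squares over $m$ and conclude with \eqref{eq:loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-UP}]
\stepp Let $\rho_0$ be an almost periodic lower bound for $\rho$ as in the definition of admissibility, and let $\eta=\nr{\rho_0}_\infty/3$. Choose a real trigonometric polynomial $p$ with $\nr{\rho_0-p}_\infty\leq\eta$. Then $(p-\eta)_+\leq\rho_0$ and $\sup p>\eta$.

A finitely generated subgroup of $\R^n$ is free, so the frequencies of $p$ lie in the range of an injective morphism $\omega:\Z^K\to\R^n$, for some $K\geq1$. Define $\vartheta:\R^n\to\T^K$ by $e_r(\vartheta(x))=e^{i\omega r\cdot x}$ for all $r\in\Z^K$. Then $p=P\circ\vartheta$ for a real trigonometric polynomial $P$ on $\T^K$. For $\delta$ small, there is a function $\Phi\in C^\infty(\T^K)$ with $0\leq\Phi\leq(P-\eta)_+$ which has a positive lower bound on a translate of $Q_{3\delta}$. Translations preserve spectra, so Proposition \ref{prop:torus2} gives $\e_0,c>0$ such that
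\begin{equation}\label{eq:Phi}
c\nr W^2\leq\int_{\T^K}\Phi\abs W^2\,d\theta\qquad\text{if }\xi+\omega(\spec(W))\subset S_{\tau,\e_0}(\Ec).
\end{equation}

\stepp Let $\e\leq\min(\e_0,1)$, and assume that $\hat w$ vanishes outside $S_{\tau,\e}(\Ec)$. For $I_L=\{1,\dots,L\}^K$, we apply \eqref{eq:Phi} to $W=\sum_{m\in I_L}\hat w(\xi+\omega m)e_m$, integrate over $\xi\in\R^n$ and divide by $L^K$. We obtain
\[
c\nr w^2\leq\sum_{r\in\Z^K}\frac{\#(I_L\cap(I_L-r))}{L^K}\,\hat\Phi(r)\int_{\R^n}\hat w(\xi)\overline{\hat w(\xi+\omega r)}\,d\xi.
\]
The last integral is equal to $\int e^{i\omega r\cdot x}\abs w^2dx$. Since $\hat\Phi$ is summable, we can let $L\to+\infty$ and get
\begin{equation}\label{eq:rho0}
c\nr w^2\leq\int_{\R^n}(\Phi\circ\vartheta)\abs w^2\,dx\leq\int_{\R^n}\rho_0\abs w^2\,dx.
\end{equation}

\stepp It remains to deal with the exceptional compact set. There is a non-negative $\chi\in C_0^\infty(\R)$ such that $\rho_0(x)\leq\rho(x)+\chi(x_1)$ almost everywhere. A section of $S_{\tau,\e}(\Ec)$ in the direction $\xi_1$ has the form
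\[
S'=\set{s\in\R:s^2\in E'},\qquad E'=\set{z\geq0:\dist(\tau'-z,\Ec)\leq\e},
\]
for some $\tau'\in\R$. The number of points of $\Ec$ in a unit interval is bounded, so $E'$ meets every unit interval in a set of measure $\Oc(\e)$. For $j\in\N$, the measure
\[
\abs{S'\cap[j,j+1]}=\int_{E'\cap[j^2,(j+1)^2]}\frac{dz}{2\sqrt z}
\]
is therefore $\Oc(\e)$ if $j\geq1$ and $\Oc(\sqrt\e)$ if $j=0$. It follows that $\int_{S'}\abs{\hat\chi(s-s')}ds'=\Oc(\sqrt\e)$, uniformly in $s$ and $\tau'$. By Schur's test in the variable $\xi_1$,
\[
\int_{\R^n}\chi(x_1)\abs w^2\,dx\leq C\sqrt\e\,\nr w^2.
\]
For $\e$ small this term is absorbed by the left-hand side of \eqref{eq:rho0}.
\end{proof}

\section{Resolvent estimates on the wave guide}\label{sec-resolvent}

We first improve \eqref{eq:cauchy} by localizing the trace.

\begin{proposition}\label{prop:obs}
Let $\rho$ be admissible. There exists $C_\rho>0$ such that, for all $\tau\in\R$ and all solutions of \eqref{weak},
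\[
\nr U+\nr{U^\flat}\leq C_\rho\big(\nr F+\nr G+\nr{\sqrt\rho\,U^\flat}\big).
\]
\end{proposition}

\begin{proof}
Let $\e$ be given by Theorem \ref{th-UP} for $\Ec_0$ and $\rho$, and let $w=\Pi^0_{\tau,\e}U^\flat$. We apply the theorem to each component of $w$. With the triangle inequality we get $\nr{U^\flat}\leq C\nr{\sqrt\rho\,U^\flat}+C\nr{U^\flat-w}$. We conclude with \eqref{eq:nonres} and \eqref{eq:cauchy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-N}]
\stepp Suppose that $Bz=\mu z$ and $Az=0$ for some $z\in\C^N\setminus\{0\}$. On the functions $u(x,y)z$, the operator $\Pc$ acts as the selfadjoint Laplacian with the condition $\partial_\nu u=\mu bu$ for $y=0$. The corresponding solutions have constant energy, so \eqref{kalman} is necessary.

\stepp From now on we assume \eqref{kalman}. There exists $c_0>0$ such that
\begin{equation}\label{eq:c0}
\abs{Az}^2\geq c_0\abs z^2\quad\text{for every eigenvector $z$ of $B$.}
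\end{equation}
With $C_a$ given by Proposition \ref{prop:obs} for $\rho=a$, we set
\[
\kappa=\frac{c_0}{1+C_a^2\nr{AB}^2}.
\]
By Proposition \ref{prop:GP} it is enough to prove \eqref{eq:res}. If it fails, there exist $\tau_j\in\R$ and $U_j\in\Dom(\Pc)$ such that
\begin{equation}\label{eq:norm}
\nr{U_j}+\nr{U_j^\flat}=1,\qquad F_j:=(\Pc-\tau_j)U_j\to0.
\end{equation}
Since $\abs{Az}^2\leq\nr A\innp{Az}z$ for $z\in\C^N$, \eqref{eq:diss} gives
\begin{equation}\label{eq:damped}
\nr{\sqrt a\,AU_j^\flat}\to0.
\end{equation}

\stepp Assume that $\beta(a,b)\nr b_\infty<\kappa$. Along a subsequence, the matrices $\int b\,U_j^\flat(U_j^\flat)^*dx$ converge to a Hermitian matrix $\Gamma\geq0$. By \eqref{eq:H} and \eqref{eq:damped}, for every Hermitian matrix $H$ we have
\[
\tr\big(H(B\Gamma-\Gamma B)\big)=2i\Im\tr(HB\Gamma)=0.
\]
Hence $\Gamma$ commutes with $B$. In a common orthonormal basis of eigenvectors, \eqref{eq:c0} yields
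\begin{equation}\label{eq:Gamma}
c_0\tr\Gamma\leq\tr(A\Gamma A)=\lim_{j\to+\infty}\nr{\sqrt b\,AU_j^\flat}^2.
\end{equation}
For $s>0$ we have $b\leq\nr{b\mathbf 1_{\{a\leq s\}}}_\infty+s^{-1}\nr b_\infty a$. By \eqref{eq:damped}, the limit in \eqref{eq:Gamma} is thus at most $\beta(a,b)\limsup\nr{AU_j^\flat}^2$.

The function $AU_j$ solves \eqref{weak} with $F=AF_j$ and $G=bABU_j^\flat+o(1)$. By Proposition \ref{prop:obs} with $\rho=a$ and \eqref{eq:damped},
\[
\limsup_{j\to+\infty}\nr{AU_j^\flat}^2\leq C_a^2\nr{AB}^2\nr b_\infty\tr\Gamma.
\]
Altogether,
\[
c_0\tr\Gamma\leq\beta(a,b)\nr b_\infty\,C_a^2\nr{AB}^2\tr\Gamma,
\]
so $\Gamma=0$ by the choice of $\kappa$. Then $\sqrt b\,U_j^\flat\to0$ and $MU_j^\flat\to0$. Proposition \ref{prop:obs}, now applied to $U_j$ with $\rho=b$, contradicts \eqref{eq:norm}.

\stepp Assume that $b$ is a constant, necessarily positive. For each eigenvalue $\mu$ of $bB$, let $\pi_\mu$ be the orthogonal projection of $\C^N$ onto the corresponding eigenspace. By Lemma \ref{lem:E}(i), Theorem \ref{th-UP} applies to $\Ec=\bigcup_\mu\Ec_\mu$ and $\rho=a$. By Lemma \ref{lem:E}(ii), we can decrease the resulting $\e$ so that, for each $\tau$, the sets $S_{\tau,\e}(\Ec_\mu)$ are pairwise disjoint. We set
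\[
w_{j,\mu}=\Pi^\mu_{\tau_j,\e}\pi_\mu U_j^\flat,\qquad w_j=\sum_\mu w_{j,\mu}.
\]
By \eqref{eq:damped}, $\pi_\mu U_j$ solves \eqref{weak} with $F=\pi_\mu F_j$ and $G=\mu\pi_\mu U_j^\flat+o(1)$. Thus \eqref{eq:nonres} gives $U_j^\flat-w_j\to0$. It follows that $\sqrt a\,Aw_j\to0$, and then $Aw_j\to0$ by Theorem \ref{th-UP}. The functions $Aw_{j,\mu}$ have disjoint Fourier supports, so by \eqref{eq:c0}
\[
\nr{Aw_j}^2=\sum_\mu\nr{Aw_{j,\mu}}^2\geq c_0\nr{w_j}^2.
\]
Therefore $U_j^\flat\to0$, and $U_j\to0$ by \eqref{eq:cauchy}. This again contradicts \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-section}]
\stepp Now $U^\flat$ denotes the trace on $\partial\Omega$. Section \ref{sec-general}, the necessity of \eqref{kalman} and the derivation of \eqref{eq:damped} and \eqref{eq:Gamma} from \eqref{eq:norm} are unchanged. Since $a$ is bounded below, they give $\Gamma=0$. Since $b$ is bounded below, $U_j^\flat\to0$. To get a contradiction it suffices to prove \eqref{eq:cauchy} in this setting. After a Fourier transform in $x$, this amounts to
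\begin{equation}\label{eq:Y}
\nr\phi_{L^2(Y)}\leq C\big(\nr{(\Delta+\sigma)\phi}_{L^2(Y)}+\nr{\partial_\nu\phi}_{L^2(\partial Y)}+\nr\phi_{L^2(\partial Y)}\big),
\end{equation}
uniformly in $\sigma\in\R$, for $\phi\in H^1(Y)$ such that the right-hand side is finite.

\stepp For $\sigma>0$, Green's representation formula writes $\phi$ as the outgoing free resolvent applied to $-\mathbf 1_Y(\Delta+\sigma)\phi$, plus the single layer potential of $\partial_\nu\phi$, minus the double layer potential of $\phi|_{\partial Y}$. As $\sigma\to+\infty$, it is classical that the free resolvent is $\Oc(\sigma^{-1/2})$ on $L^2(Y)$. Han and Tacy \cite{HT} proved that the single and double layer potentials are respectively $\Oc(\sigma^{-3/8})$ and $\Oc(1)$ from $L^2(\partial Y)$ to $L^2(Y)$. This gives \eqref{eq:Y} for $\sigma$ greater than some $\sigma_0$.

Suppose that \eqref{eq:Y} fails along a normalized sequence $(\phi_j)$ with $\sigma_j\leq\sigma_0$. Then $\nr{\nabla\phi_j}^2=\sigma_j+o(1)$, so $(\sigma_j)$ is bounded and $(\phi_j)$ is bounded in $H^1(Y)$. A subsequence converges in $L^2(Y)$ to a non-zero solution of a Helmholtz equation with zero Cauchy data. Its extension by zero is a square integrable eigenfunction of the Euclidean Laplacian, which is impossible.
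\end{proof}

\section{More about the assumptions on the coupling}\label{sec-more}

In this section we prove Theorem \ref{th-counter}. By Proposition \ref{prop:GP}, we have to show in each case that \eqref{eq:res} fails.

The first example is a periodic stationary state which is not damped. Given $b_0>0$, we choose $\tau\in]0,\alpha^2/4[$ and then $\omega>\sqrt\tau$ such that
\[
\sqrt\tau\tan(\ell\sqrt\tau)=b_0=\sqrt{\omega^2-\tau}\,\tanh\big(\ell\sqrt{\omega^2-\tau}\big).
\]
For $m\in\N$ we set $\sigma_m=\tau-m^2\omega^2$ and $\Lambda_m=-c_{\sigma_m}'(0)/c_{\sigma_m}(0)$. Then $\Lambda_0=-b_0$ and $\Lambda_m=\sqrt{-\sigma_m}\tanh(\ell\sqrt{-\sigma_m})$ for $m\geq1$. In particular,
\[
b_0=\Lambda_1<\Lambda_2<\cdots,\qquad\Lambda_m=m\omega+\Oc(1).
\]
Let $H_e^s$ be the Sobolev space of real, even, $2\pi$-periodic functions of $\theta\in\R$. We define $\Lambda:H_e^2\to H_e^1$ by $\Lambda\cos(m\theta)=\Lambda_m\cos(m\theta)$.

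\begin{proposition}\label{prop:pq}
Let $\e>0$. There exist $b\in H_e^1$ with $\nr{b-b_0}_\infty\leq\e$, and non-zero functions $p,q\in H_e^2$ which coincide near $\theta=0$, such that $\Lambda p=bp$ and $\Lambda q=-bq$.
\end{proposition}

\begin{proof}
\stepp The map $\Fc(p,q)=q\Lambda p+p\Lambda q$ is smooth from $H_e^2\times H_e^2$ to $H_e^1$. It vanishes at $Z_0=(\cos\theta,1)$, where its differential is
\[
\Lc(p,q)=(\Lambda-b_0)p+\cos(\theta)(\Lambda+b_0)q.
\]
This operator is surjective. Indeed, the range of the first term consists of all the functions with no component on $\cos\theta$, while $\Lc(0,\cos2\theta)$ has a non-zero component on $\cos\theta$.

For $\eta\in[0,1]$, let $X_\eta$ be the closed subspace of pairs $(p,q)$ such that $p=q$ on $[-\eta,\eta]$. The hyperplane $X_0$ contains $Z_0$. It does not contain $(\cos\theta,0)$, which belongs to $\ker(\Lc)$, so $\Lc(X_0)=H_e^1$. If $(p,q)\in X_0$, then by parity $p-q$ belongs to $H_0^2(0,2\pi)$. Hence $\bigcup_{\eta>0}X_\eta$ is dense in $X_0$.

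\stepp We claim that $\Lc(X_{\eta_0})=H_e^1$ for some $\eta_0>0$. Let $\chi$ be smooth, even and periodic, equal to $1$ on $[-1,1]$ and to $0$ near $\pi$. For $f\in H_e^1$ we set
\[
\psi=(\Lambda+2b_0)^{-1}f,\qquad q=\frac{\chi\psi}{1+\cos\theta},\qquad p=q+(1-\chi)\psi.
\]
Then $(p,q)\in X_1$. Since $\abs{\Lambda_m-\Lambda_{m'}}\leq C\abs{m-m'}$, the commutator of $\Lambda$ with a smooth even function is bounded on $H_e^1$. Up to terms which are bounded in $H_e^1$ by $C\nr\psi_{H^1}$, we see that $\Lc(p,q)$ is equal to $\chi\Lambda\psi+(1-\chi)\Lambda\psi$, and hence to $f$. Thus $f\mapsto\Lc(p,q)$ is a compact perturbation of the identity of $H_e^1$.

For $\eta\leq1$, the space $\Lc(X_\eta)$ contains the range of this Fredholm operator, so it is closed and has finite codimension. These spaces increase as $\eta$ decreases, so they are all equal for $\eta$ in some interval $]0,\eta_0]$. By density, $\Lc(X_{\eta_0})$ contains $\Lc(X_0)$, and the claim follows.

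\stepp Let $R:H_e^1\to X_{\eta_0}$ be a bounded right inverse of $\Lc$. By the Implicit Function Theorem, for $Z$ close to $Z_0$ there exists $f(Z)\in H_e^1$ such that $\Fc(Z+Rf(Z))=0$, and $f(Z)\to0$ as $Z\to Z_0$. We can choose $Z$ arbitrarily close to $Z_0$ in some $X_\eta$ with $0<\eta\leq\eta_0$. Then $(p,q)=Z+Rf(Z)$ belongs to $X_\eta$ and is close to $Z_0$. The function $b=-\Lambda q/q$ is close to $b_0$ in $H_e^1$, and hence uniformly. Finally, $\Fc(p,q)=0$ gives $\Lambda p=bp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-counter}]
\stepp For $z=\sum z_m\cos(m\theta)$ in $H_e^2$ we set
\[
\tilde z(x,y)=\sum_{m\in\N}z_m\cos(m\omega x_1)\frac{c_{\sigma_m}(y)}{c_{\sigma_m}(0)}.
\]
This function is periodic in $x$, is of class $H^2$ on bounded subsets of $\Omega$, and solves $(\Delta+\tau)\tilde z=0$ with the Neumann condition for $y=\ell$. For $y=0$, its trace and normal derivative are $z$ and $\Lambda z$, evaluated at $\theta=\omega x_1$.

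Let $b,p,q$ be given by Proposition \ref{prop:pq}. Let $a\geq0$ be a smooth non-zero $2\pi$-periodic function supported in $\{p=q\}$. We regard $a$ and $b$ as functions of $x$ through $\theta=\omega x_1$. Then
\[
U=(u,v)=\big(\tilde p-\tilde q,\,-i(\tilde p+\tilde q)\big)\neq0
\]
satisfies \eqref{bc}, because $au=0$, $\partial_\nu u=b(p+q)=ibv$ and $\partial_\nu v=-ibu$ for $y=0$. Let $\chi\in C_0^\infty(\R^n)$ be non-zero and $U_R=\chi(x/R)U$. Then $U_R\in\Dom(\Pc)$ and $\nr{(\Pc-\tau)U_R}=\Oc(R^{-1})\nr{U_R}$ as $R\to+\infty$. This proves (i).

\stepp The second example is at high frequency. Assume that $M$ is smooth and that \eqref{eq:res} holds. For $w\in C_0^\infty(\R^n;\C^N)$ and $k\geq1$, the function
\[
U_k(x,y)=\cos(k\alpha y)\,w(x)-\Big(1-\frac y\ell\Big)\frac{\sin(k\alpha y)}{k\alpha}\,M(x)w(x)
\]
belongs to $\Dom(\Pc)$. For $\lambda\in\R$ we have, in $\HH$,
\[
(\Pc-k^2\alpha^2-\lambda)U_k=\cos(k\alpha y)\Big(-\Delta_x-\lambda-\frac2\ell M\Big)w+\Oc(k^{-1}).
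\]
Letting $k\to+\infty$ in \eqref{eq:res}, we obtain
\begin{equation}\label{eq:limit}
\nr w\leq C\Big\Vert\Big(-\Delta_x-\lambda-\frac2\ell M\Big)w\Big\Vert.
\end{equation}
We return to \eqref{bc} with $a=1$ and $b=\cos(x_1)$. For $s\geq1$ we set
\[
w_s=e^{isx_1}(z_s,1),\qquad z_s=\frac i\ell\Big(\frac{e^{ix_1}}{1+2s}+\frac{e^{-ix_1}}{1-2s}\Big).
\]
Then $\abs{w_s}\geq1$ and, uniformly on $\R^n$,
\[
\Big(-\Delta_x-s^2-\frac2\ell M\Big)w_s=\frac{2i}\ell e^{isx_1}z_s\,(-1,\cos x_1)=\Oc(s^{-1}).
\]
We apply \eqref{eq:limit} to $\chi(x/R)w_s$ with $\lambda=s^2$. Letting $R\to+\infty$ and then $s\to+\infty$, we get a contradiction. This proves (ii).
\end{proof}

\end{document}
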